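\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[Capacitance matrices beyond the subwavelength regime]{Off-diagonal decay of capacitance matrices beyond the subwavelength regime}
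\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the off-diagonal decay of the frequency-dependent capacitance matrix of infinite, nonperiodic chains and screens of spherical resonators at a wavenumber $k>0$. Write $d$ for the distance between two resonators. For chains, the blocks of the matrix have exact order $d^{-1}\log^{-2}d$ and are asymptotically of rank one. For screens, they have exact order $d^{-2}$ in mean square, and each of them is $\cO(d^{-2}\log^2d)$. The factor $\log^2d$ cannot be lowered: it is attained by arbitrarily small perturbations of a periodic screen. These results hold whenever the capacitance operator stays bounded as the absorption vanishes. We prove that it does so at every frequency if the centres lie on or near a line or plane, or if the spheres are small, and for every configuration below a threshold frequency. The main tool is an endpoint weighted estimate for the Helmholtz equation, which also applies to sound-soft rough surfaces.
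\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Frequency-dependent capacitance matrix, Fabry--P\'erot resonances, off-diagonal decay, limiting absorption principle, nonperiodic structures, rough surface scattering.

\medskip
\noindent\textbf{AMS Subject classifications.} 35J05, 35P25, 35B40, 78A45.

\tableofcontents

\section{Introduction}
A system of high-contrast inclusions resonates near the Neumann eigenfrequencies of its components. The eigenfrequency zero produces the subwavelength resonances, which interact through the electrostatic capacitance matrix. Each nonzero eigenfrequency produces Fabry--P\'erot resonances. These interact through the \emph{frequency-dependent capacitance matrix} \cite{ALLSU}, a compression of the Dirichlet-to-Neumann map of the exterior Helmholtz problem.

For large systems, the use of either matrix rests on its off-diagonal decay. The decay controls the convergence of finite systems to infinite ones and bears on localisation \cite{ABQU}. It also decides whether the matrix can be computed from local problems \cite{AMQ,ALMQV}.

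In the static case the rates are known. The decay is exponential for crystals \cite{AMQ} and of order $d^{-1}\log^{-2}d$ for a periodic chain \cite{ABQU}. Ammari and Thalhammer \cite{AT} used Brownian motion to prove two-sided bounds without periodicity, of order $d^{-1}\log^{-2}d$ for chains and $d^{-3}$ for screens. They end by asking for decay estimates in the frequency-dependent case. The only such estimate we know of is the exponential bound of \cite{ALMQV} for crystals, which requires $k^2$ to lie in a spectral gap of the exterior Dirichlet Laplacian. For a chain or a screen, that operator has spectrum $[0,\infty)$. There is no gap and no maximum principle, and even the existence of the matrix needs proof.

In this paper, we answer the question for chains and screens. Let $\cC_{ij}$ be the block that couples two resonators at distance $d_{ij}$. For chains we prove
\[
 \|\cC_{ij}\|\asymp\frac{1}{d_{ij}\log^2(2+d_{ij})},
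\]
together with an asymptotic formula. For screens the static law fails. The mean-square rate is exactly $d_{ij}^{-2}$, and
\[
 \|\cC_{ij}\|\le C\,\frac{\log^2(2+d_{ij})}{d_{ij}^2}.
\]
This bound is optimal. The logarithms are absent for the periodic screen in our example, and they appear after an arbitrarily small change of its radii. Our only hypothesis is that the operator $\cC$ stays bounded in the limit of vanishing absorption. We verify it at all frequencies for straight chains and flat screens with arbitrary radii and positions, and in the other cases of Theorem~\ref{thm:regular}. We do not decide whether it can fail outside these cases.

Our approach starts from the theory of rough surface scattering. The variational formulation in a slab and its analysis by a Rellich identity are due to Chandler-Wilde and Monk \cite{CM05}. See \cite{DR} for related multipliers in waveguides. Chandler-Wilde and Elschner \cite{CE} used commutators to obtain weighted $L^2$ estimates with weight exponents of modulus less than one. Applied directly, these give the pointwise rate $d^{-1+\epsilon}$. We prove a dyadic estimate at the excluded endpoint, in the spaces of Agmon and H\"ormander \cite{AH}, and apply it at the source and at the receiver simultaneously. For chains the kernel is summable, and the upper bound is in the spirit of the Wiener lemmas of Baskakov \cite{Bas}. For screens it is not summable, and its oscillation has to be used. In the lower bounds, unique continuation takes the place of positivity. The extremal screen is modelled on the Fresnel zone plate.

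Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} reduces the problem to a cylinder or slab, and Section~\ref{sec:regular} proves boundedness of $\cC$. The upper bounds are proved in Section~\ref{sec:upper}, and the lower bounds and the example in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists some open questions.

\section{Setting and Main Results}\label{sec:main}
We write $x=(y,z)\in\R^n\times\R^{3-n}$, with $n=1$ for a \emph{chain} and $n=2$ for a \emph{screen}. The resonators are balls $D_i=B_{r_i}(x_i)$ with centres $x_i=(y_i,z_i)$. As in \cite{AT}, we assume
\begin{equation}\label{eq:geometry}
\begin{gathered}
 0<r_{\min}\le r_i\le r_{\max},\qquad \operatorname{dist}(D_i,D_j)\ge d_{\min}>0\quad(i\ne j),\\
 |z_i|+r_i\le\rho,\qquad \sup_{y\in\R^n}\inf_i|y-y_i|\le L .
\end{gathered}
\end{equation}
We call $r_{\min},r_{\max},d_{\min},\rho,L$ the \emph{geometric bounds}. A dilation only rescales the wavenumber, so we take $\rho=1/2$. We may also take $d_{\min}\le1/2$. Put $\cD=\bigcup_iD_i$, $\Omega=\R^3\setminus\overline\cD$ and $d_{ij}=|x_i-x_j|$. Let $\nu$ be the unit normal pointing out of $\cD$.

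Let $\cH$ be the $\ell^2$ sum of the spaces $H^{1/2}(\partial D_i)$, and let $\cH'$ be its dual. All pairings are bilinear. Fix $k>0$. For $\eta>0$ and $g\in\cH$, there is a unique $V^\eta[g]\in H^1(\Omega)$ with
\[
 (\Delta+k^2+\ii\eta)V^\eta[g]=0\quad\text{in }\Omega,\qquad V^\eta[g]=g\quad\text{on }\partial\cD .
\]
Define $\cC^\eta:\cH\to\cH'$ by $\cC^\eta g=-\partial_\nu V^\eta[g]$.

\begin{definition}
The wavenumber $k$ is \emph{regular} if $M(k)=\liminf_{\eta\downarrow0}\|\cC^\eta\|$ is finite.
\end{definition}

\begin{theorem}[Regular wavenumbers]\label{thm:regular}
If $k$ is regular, then $\cC^\eta$ converges in norm to an operator $\cC$ as $\eta\downarrow0$. For any chain or screen, $k$ is regular in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $k<k_*$, where $k_*>0$ depends only on the geometric bounds;
\item $k$ is arbitrary and $\sup_i|z_i|\le z_*$, where $z_*>0$ depends only on $k$ and the geometric bounds;
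\item $k$ is arbitrary and $r_{\max}\le r_*$, where $r_*>0$ depends only on $k$ and $d_{\min}$.
\end{enumerate}
In these cases $M(k)$ is bounded in terms of $k$ and the geometric bounds.
\end{theorem}

In particular, every $k>0$ is regular when all $z_i$ vanish. We call $\cC$ the \emph{capacitance operator}. Its blocks are
\[
 \cC_{ij}:H^{1/2}(\partial D_i)\to H^{-1/2}(\partial D_j),\qquad \cC_{ij}g=(\cC g)|_{\partial D_j},
\]
where $g$ is extended by zero to the other spheres.

\begin{remark}
At a reference frequency $\omega_0$ and exterior wave speed $v$, take $k=\omega_0/v$. Up to explicit material factors, the entries of the frequency-dependent capacitance matrix of \cite{ALLSU,ALMQV} are the numbers $\langle\cC_{ij}g,h\rangle$, where $g,h$ are traces of interior Neumann eigenfunctions. Radial eigenfunctions give $\langle\cC_{ij}1,1\rangle$, the direct analogue of the static coefficient. Our upper bounds and asymptotics apply to all these entries. Single entries can vanish by symmetry, so the general lower bounds are stated for blocks.
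\end{remark}

From now on, the positive constants $c,C$ and the implied constants depend only on $k$, the geometric bounds and, once regularity is assumed, an upper bound for $M(k)$. Further dependence is indicated.

\begin{theorem}[Chain decay]\label{thm:chain}
Let $n=1$ and let $k$ be regular. For all $i\ne j$,
\begin{equation}\label{eq:chain}
 \frac{c}{d_{ij}\log^2(2+d_{ij})}\le\|\cC_{ij}\|\le\frac{C}{d_{ij}\log^2(2+d_{ij})}.
\end{equation}
Moreover, there are functionals $F_i^\pm$ on $H^{1/2}(\partial D_i)$ with $c\le\|F_i^\pm\|\le C$ such that, for $i\ne j$ with $y_i\le y_j$ and for $g,h$ of norm one,
\begin{equation}\label{eq:chainasym}
 \langle\cC_{ij}g,h\rangle=-\frac{e^{\ii kd_{ij}}}{\pi d_{ij}\log^2(2+d_{ij})}
 \left(F_i^+(g)F_j^-(h)+\cO\Big(\frac1{\log(2+d_{ij})}\Big)\right).
\end{equation}
\end{theorem}

For screens we also measure the tails
\[
 \mathcal T_i(R)=\sup_{\|g\|_{H^{1/2}(\partial D_i)}=1}\Big(\sum_{j:\,d_{ij}\ge R}\|\cC_{ij}g\|^2\Big)^{1/2}.
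\]
A tail of order $R^{-1}$ corresponds to the mean-square rate $d_{ij}^{-2}$.

\begin{theorem}[Screen decay]\label{thm:screen}
Let $n=2$ and let $k$ be regular. For all $i\ne j$ and $R\ge1$,
\[
 \|\cC_{ij}\|\le C\,\frac{\log^2(2+d_{ij})}{d_{ij}^2},\qquad \frac cR\le\mathcal T_i(R)\le\frac CR .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let the centres be the points of $\Z^2\times\{0\}$, and fix $0<r<1/2$ and $0<k<\pi$. If all radii equal $r$, then $\|\cC_{ij}\|\le Cd_{ij}^{-2}$. For every sufficiently small $s>0$, there are radii $r_j\in\{r-s,r,r+s\}$ for which
\[
 \limsup_{d_{ij}\to\infty}\frac{d_{ij}^2}{\log^2d_{ij}}\,\|\cC_{ij}\|>0 .
\]
If $k$ lies outside a discrete subset of $(0,\pi)$ depending on $r$, this holds with $|\langle\cC_{ij}1,1\rangle|$ in place of $\|\cC_{ij}\|$.
\end{theorem}

By dilation, Theorem~\ref{thm:sharp} gives an extremal screen at every wavenumber. The proofs have two further consequences. The first bounds the error made when a configuration is replaced by a periodic supercell, or changed in any other way far from $D_i$.

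\begin{corollary}[Locality]\label{cor:local}
Suppose that $k$ is regular for two configurations which coincide in $\{|y-y_i|\le R\}$, where $R\ge16$. If $d_{ij}\le R/16$, their blocks satisfy
\[
 \|\cC_{ij}-\widetilde\cC_{ij}\|\le
 \begin{cases}CR^{-1}\log^{-4}R&\text{for chains},\\ CR^{-2}&\text{for screens}.\end{cases}
\]
\end{corollary}

\begin{corollary}[Rough surfaces]\label{cor:rough}
Let $\phi:\R^2\to\R$ be bounded and continuous, let $H>\sup\phi$, and let $k>0$ be arbitrary. Let $f\in L^2$ be supported in $\{|y|\le1,\ \phi(y)\le z\le H\}$. Let $u$ solve $(\Delta+k^2)u=-f$ above the graph of $\phi$, vanish on the graph, and be outgoing in the sense of \cite{CM05}. Then
\[
 |u(y,z)|\le C\,\frac{\log^2|y|}{|y|^2}\,\|f\|_{L^2}\qquad\text{for }|y|\ge16,\quad \phi(y)<z\le H,
\]
where $C$ depends only on $k$, $\phi$ and $H$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}
Let $S=\{|z|<1\}$, $\Gamma=\partial S$ and $U=\Omega\cap S$. For functions on $U$ we write
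\[
 \|u\|=\|u\|_{H^1(U)},\qquad |u|_0=\|u\|_{L^2(U)}+\|u\|_{L^2(\Gamma)} .
\]
Put $X=\{u\in H^1(U):u=0\text{ on }\partial\cD\}$. The shells $\Sigma_j=\{r_j<|x-x_j|<r_j+d_{\min}/3\}$ are disjoint and lie in $\{|z|\le2/3,\ |y-y_j|\le2/3\}$. Fix a bounded extension operator $E:\cH\to H^1(U)$ which extends data on $\partial D_j$ to a function supported in $\overline{\Sigma_j}$ and commutes with the symmetries of the sphere.

\subsection{The transparent boundary condition}
For $\xi\in\R^n$ and $0\le\eta\le1$, let
\[
 \kappa=\kappa(\xi)=(|\xi|^2-k^2-\ii\eta)^{1/2},\qquad \Re\kappa\ge0\ge\Im\kappa .
\]
For a screen, let $\Lambda^\eta$ be the Fourier multiplier $\kappa$ on each of the two planes of $\Gamma$. For a chain, let $\Lambda^\eta$ multiply the modes $e^{\ii\xi y\pm\ii m\varphi}$, $m\ge0$, on the cylinder $\Gamma$ by
\[
 \Lambda_m(\kappa)=-\kappa K_m'(\kappa)/K_m(\kappa).
\]
By separation of variables, if $\eta>0$, an $H^1$ solution of $(\Delta+k^2+\ii\eta)u=0$ outside $S$ satisfies $\partial_{|z|}u=-\Lambda^\eta u$ on $\Gamma$. We omit the superscript when $\eta=0$.

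We use the following facts about Bessel functions \cite[\S\S10.9, 10.29, 10.31, 10.40, 10.42]{DLMF}. The function $K_m$ has no zeros in $\Re\kappa\ge0$. On that half-plane, $\Lambda_m(\kappa)-\kappa$ is continuous and bounded. The modulus $|H^{(1)}_m|$ decreases on $(0,\infty)$. As $\kappa\to0$ with $|\arg\kappa|<\pi$,
\begin{equation}\label{eq:Lambda0}
 \Lambda_0(\kappa)=\big(\log(2/\kappa)-\gamma_{\mathrm E}\big)^{-1}+\cO(|\kappa|),
\end{equation}
where $\gamma_{\mathrm E}$ is Euler's constant. For $m\ge1$, the functions $\lambda_m=\Lambda_m-m=\kappa K_{m-1}/K_m$ satisfy $\lambda_1=\cO(\kappa^2\log\kappa)$ and $\lambda_{m+1}=\kappa^2/(2m+\lambda_m)$. By induction, there is $\kappa_0\in(0,1)$ with
\begin{equation}\label{eq:smallkappa}
 |\lambda_m(\kappa)|\le|\kappa|\qquad(m\ge1,\ |\kappa|\le\kappa_0,\ |\arg\kappa|<\pi).
\end{equation}
Finally, the power series gives $K_m(\kappa)=\frac12(m-1)!\,(2/\kappa)^m(1+\cO(1/m))$ locally uniformly. Hence
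\begin{equation}\label{eq:largem}
 \lambda_m\to0\quad\text{as $m\to\infty$, locally uniformly in }|\arg\kappa|<\pi .
\end{equation}

\begin{lemma}\label{lem:symbol}
The operator $\Lambda^\eta:H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is bounded and symmetric, its symbol has nonnegative real part, and $\Lambda^\eta\to\Lambda$ in norm as $\eta\downarrow0$. Also $\Lambda:H^1(\Gamma)\to L^2(\Gamma)$ is bounded. The symbol of $\Lambda$ satisfies
\begin{equation}\label{eq:symbol}
 \Im\Lambda\le0,\qquad |\Lambda|^2-m^2-\kappa^2-(3-n)\Re\Lambda\le-2k\Im\Lambda ,
\end{equation}
where $m=0$ for a screen.
\end{lemma}
\begin{proof}
For a screen this is immediate. For a chain, put $h(r)=K_m(\kappa r)/K_m(\kappa)$. Then $h(1)=1$, $h'(1)=-\Lambda_m$ and $(rh')'=(m^2/r+\kappa^2r)h$.

If $\kappa>0$, the function $r^2h'^2-(m^2+\kappa^2r^2)h^2+2rhh'$ has derivative $2rh'^2+2m^2h^2/r\ge0$ and vanishes at infinity. Its value at $r=1$ gives \eqref{eq:symbol}.

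If $\kappa=-\ii t$ with $t>0$, then $h$ is a multiple of $H^{(1)}_m(tr)$. Thus $\Re\Lambda_m\ge0$, and $\Im\Lambda_m<0$ by the Wronskian. The function
\[
 r^2|h'-\ii th|^2-m^2|h|^2+r\Re(\bar hh')
\]
has derivative $r|h'-\ii th|^2+m^2|h|^2/r\ge0$ and vanishes at infinity. Hence $|\Lambda_m-\kappa|^2\le m^2+\Re\Lambda_m$, which is the inequality of \cite[Lemma 2.1]{CM08}. For $t\le k$, expanding the square gives \eqref{eq:symbol}. For all $t$ it gives $|\Lambda_m-\kappa|\le m+1$. By conjugation and the maximum principle,
\begin{equation}\label{eq:halfplane}
 \Re(\Lambda_m-\kappa)\ge0,\qquad|\Lambda_m-\kappa|\le m+1\qquad(\Re\kappa\ge0).
\end{equation}
This proves boundedness and the sign. Symmetry holds because the symbol is even.

For convergence, we need the symbols divided by $1+m+|\xi|$ to converge uniformly. For $|\xi|\ge2k$ this follows from \eqref{eq:halfplane} and Cauchy's estimate. For $|\xi|\le2k$ it follows from \eqref{eq:smallkappa}, \eqref{eq:largem} and the continuity of each $\Lambda_m$.
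\end{proof}

\begin{lemma}[Kernel]\label{lem:kernel}
The operator $\Lambda$ is a convolution in $y$, whose kernel is a function $N(y)$ for $y\ne0$. For a screen,
\begin{equation}\label{eq:Nscreen}
 N(y)=\frac{(\ii k|y|-1)e^{\ii k|y|}}{2\pi|y|^3}.
\end{equation}
For a chain, let $P_0$ denote the mean over the unit circle $\mathbb S^1$. For $|y|\ge1$, in the norm of operators $H^{1/2}(\mathbb S^1)\to H^{-1/2}(\mathbb S^1)$,
\begin{equation}\label{eq:Nchain}
 N(y)=-\frac{2e^{\ii k|y|}}{|y|\log^2(2+|y|)}\,P_0+\cO\Big(\frac1{|y|\log^3(2+|y|)}\Big).
\end{equation}
\end{lemma}
\begin{proof}
In the plane, $1/\kappa$ is the Fourier transform of $e^{\ii k|y|}/(2\pi|y|)$. Applying $-\Delta_y-k^2$ gives \eqref{eq:Nscreen}.

For a chain, let $y>0$. We deform the contour in the oscillatory integral
\[
 N_m(y)=\frac1{2\pi}\int_\R\Lambda_m(\kappa(\xi))e^{\ii\xi y}\,d\xi .
\]
Rotate $(-\infty,0]$ onto $\ii[0,\infty)$ and $[k,\infty)$ onto $k+\ii[0,\infty)$. In the quadrants swept out, $\Re\kappa\ge0$ and \eqref{eq:halfplane} applies. On $[0,k]$ we have $\kappa=-\ii(k^2-\xi^2)^{1/2}$. By \eqref{eq:Lambda0}--\eqref{eq:largem} and the absence of imaginary zeros of $K_m$, there is $t_0\in(0,1/2)$, independent of $m$, such that $\Lambda_m(\kappa(\xi))$ continues holomorphically to the rectangle $[0,k]+\ii[0,t_0]$, is continuous at its corner $k$, and is $\cO(1+m)$ on it. Replace $[0,k]$ by the other three sides. The two integrals over $\ii[0,t_0]$ cancel. With $\kappa_t=(2\ii kt-t^2)^{1/2}$ we obtain, for $y\ge1$,
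\[
 N_m(y)=\frac{\ii e^{\ii ky}}{2\pi}\int_0^{t_0}\big[\Lambda_m(\kappa_t)-\Lambda_m(e^{-\ii\pi}\kappa_t)\big]e^{-ty}\,dt+\cO\big((1+m)e^{-t_0y}\big).
\]
We may assume $|\kappa_t|\le\kappa_0$ for $t\le t_0$. For $m\ge1$, the bracket is $\cO(t^{1/2})$ by \eqref{eq:smallkappa}, so $N_m(y)=\cO((1+m)y^{-3/2})$. For $m=0$, it equals $4\pi\ii\log^{-2}t+\cO(|\log t|^{-3})$ by \eqref{eq:Lambda0}. Rescaling $t$ by $y$ gives \eqref{eq:Nchain}.
\end{proof}

\subsection{Unique continuation}
Let $U_j(T)=U\cap\{|y-y_j|<T\}$ and $\Gamma_j(T)=\Gamma\cap\{|y-y_j|<T\}$. On $\partial\cD$ put $\vartheta=|\nu_z|^2$, where $\nu_z$ is the $z$-component of $\nu$. This function is smooth and almost everywhere positive.

\begin{lemma}\label{lem:ucp}
For $T\ge1$ and $\tau>0$ there is $C_{T,\tau}$ such that, for all $j$ and all $u\in H^1(U_j(T+4))$ with $\Delta u\in L^2$,
\begin{multline*}
 \|u\|_{L^2(U_j(T))}+\|u\|_{L^2(\Gamma_j(T))}\le\tau\|u\|_{H^1(U_j(T+4))}\\
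 +C_{T,\tau}\Big(\|(\Delta+k^2)u\|_{L^2(U_j(T+4))}+\|u\|_{H^{1/2}(\partial D_j)}+\|\vartheta\partial_\nu u\|_{H^{-1/2}(\partial D_j)}\Big).
\end{multline*}
\end{lemma}
\begin{proof}
Otherwise there is a sequence of configurations and functions, with $y_j=0$, for which the left side is $1$, the $H^1$ norm is at most $1/\tau$, and the bracket tends to zero. Boundedly many balls meet $\{|y|<T+1\}$, and their shells lie in $\{|y|<T+3\}$. Along a subsequence these balls converge. Extend the functions into the balls with bounded $H^1$ norms. Along a further subsequence they converge to some $u$, weakly in $H^1(S\cap\{|y|<T+1\})$ and strongly in $L^2$, and their traces on $\Gamma_j(T)$ converge in $L^2$.

The limit solves the Helmholtz equation outside the limit balls. Pull back by the similarities which map the limit of $D_j$ to $D_j$. The Cauchy data then converge weakly, so $u=\vartheta\partial_\nu u=0$ on the limit sphere. By Holmgren's theorem, $u$ vanishes near this sphere. Every point of $S\cap\{|y|<T\}$ outside the closed balls can be joined to it within $S\cap\{|y|<T+1\}$, by a segment with detours around the balls. By analyticity $u$ vanishes at all such points. This contradicts the normalisation.
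\end{proof}

\subsection{From flux to a variational problem}
On $H^1(U)$ define the bounded symmetric form
\[
 a^\eta(u,v)=\int_U\big(\nabla u\cdot\nabla v-(k^2+\ii\eta)uv\big)\,dx+\langle\Lambda^\eta u,v\rangle_\Gamma ,
\]
and let $A^\eta:X\to X'$ be the associated operator. We write $a=a^0$ and $A=A^0$. By Lemma~\ref{lem:symbol}, $a^\eta\to a$ in norm, and
\begin{equation}\label{eq:garding}
 \|u\|^2\le\Re a^\eta(u,\bar u)+(k^2+1)\|u\|_{L^2(U)}^2 .
\end{equation}
Suppose that $u\in H^1(U)$, $f\in L^2(U)$ and $a^\eta(u,v)=\int_Ufv$ for all $v\in X$. Then Green's formula reads
\begin{equation}\label{eq:green}
 a^\eta(u,v)=\int_Ufv-\langle\partial_\nu u,v\rangle_{\partial\cD}\qquad(v\in H^1(U)).
\end{equation}
For such $u$, with trace $g$ on $\partial\cD$, and for all sufficiently small $\eta\ge0$, we have
\begin{equation}\label{eq:observe}
 \|u\|\le C\big(\|f\|_{L^2}+\|g\|_{\cH}+\|\vartheta\partial_\nu u\|_{\cH'}\big).
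\end{equation}
Indeed, testing with $\overline{u-Eg}$ gives $|a^\eta(u,\bar u)|\le C(\|f\|_{L^2}+\|g\|_\cH)\|u\|$. The sets $U_j(L+1)$ cover $U$, and the sets $U_j(L+5)$ have bounded overlap. Squaring and summing Lemma~\ref{lem:ucp} therefore gives
\[
 \|u\|_{L^2}\le(C\tau+C_\tau\eta)\|u\|+C_\tau\big(\|f\|_{L^2}+\|g\|_\cH+\|\vartheta\partial_\nu u\|_{\cH'}\big).
\]
Insert both bounds in \eqref{eq:garding}, and choose first $\tau$ and then $\eta$ small.

The next reduction is taken from \cite{CM05}.

\begin{lemma}\label{lem:apriori}
Suppose that $\|u\|\le C_0\|f\|_{L^2}$ whenever $u\in X$ and $A^\eta u=f\in L^2(U)$. Then $A^\eta$ is invertible, and $\|(A^\eta)^{-1}\|\le1+(k^2+1)C_0$.
\end{lemma}
\begin{proof}
Given $u\in X$, let $u_0\in X$ solve $(A^\eta+k^2+1)u_0=A^\eta u$. By \eqref{eq:garding} and the Lax--Milgram lemma, $u_0$ exists and $\|u_0\|\le\|A^\eta u\|_{X'}$. Since $A^\eta(u-u_0)=(k^2+1)u_0$, the hypothesis bounds $A^\eta$ from below. By symmetry it is also onto.
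\end{proof}

\begin{proposition}\label{prop:equiv}
The wavenumber $k$ is regular if and only if $A$ is invertible, and each of $M(k)$ and $\|A^{-1}\|$ is bounded in terms of the other. In this case $\cC^\eta\to\cC$ in norm. With $V[g]=Eg-A^{-1}a(Eg,\cdot)$, we have
\begin{equation}\label{eq:Cform}
 a(V[g],v)=\langle\cC g,v|_{\partial\cD}\rangle\qquad(v\in H^1(U)).
\end{equation}
\end{proposition}
\begin{proof}
If $A$ is invertible, then so is $A^\eta$ for small $\eta$, and $V^\eta[g]=Eg-(A^\eta)^{-1}a^\eta(Eg,\cdot)$ in $U$. The claims follow from \eqref{eq:green} and the convergence of $a^\eta$.

Conversely, take $\eta\downarrow0$ along a sequence with $\|\cC^\eta\|\le M(k)+1$. By \eqref{eq:observe}, $\|V^\eta[g]\|\le C\|g\|_\cH$. Let $w\in X$ and $A^\eta w=f\in L^2(U)$. By \eqref{eq:green},
\[
 0=a^\eta(w,V^\eta[g])=\int_UfV^\eta[g]-\langle\partial_\nu w,g\rangle .
\]
Thus $\|\partial_\nu w\|_{\cH'}\le C\|f\|_{L^2}$, and \eqref{eq:observe} gives $\|w\|\le C\|f\|_{L^2}$. By Lemma~\ref{lem:apriori}, the inverses $(A^\eta)^{-1}$ are uniformly bounded. Hence the norm limit $A$ is invertible.
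\end{proof}

\section{Regular Wavenumbers}\label{sec:regular}
The first assertion of Theorem~\ref{thm:regular} is contained in Proposition~\ref{prop:equiv}. We now treat the three cases.

\subsection{Low frequencies}
Extend $u\in X$ by zero to $S$. Each convex set $S\cap\{|y-y_j|<L+1\}$ contains a ball of radius $r_{\min}$ on which $u=0$. Summing Poincar\'e's inequality over $j$ gives $k_*\|u\|_{L^2}\le\|\nabla u\|_{L^2}$ for some $k_*>0$. For $k<k_*$ the form $\Re a(u,\bar u)$ is coercive. This proves (a).

\subsection{Nearly aligned centres}
Let $u\in X$ and $Au=f\in L^2(U)$. Then $\|u\|_{H^2(U)}\le C(\|u\|+\|f\|_{L^2})$. Near the spheres this is regularity for the Dirichlet problem. Near $\Gamma$ it follows from \eqref{eq:garding} by tangential difference quotients, which commute with $\Lambda$.

Put $Zu=z\cdot\nabla_zu$. The vector field
\[
 \Re\big(\overline{(2Zu+(3-n)u)}\,\nabla u\big)-(0,z)\big(|\nabla u|^2-k^2|u|^2\big)
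\]
has divergence $2|\nabla_zu|^2-\Re\big(f\,\overline{(2Zu+(3-n)u)}\big)$. Integrate over $U$, and use $u=0$ on $\partial\cD$ and $\partial_{|z|}u=-\Lambda u$ on $\Gamma$. This gives
\[
 \int_{\partial\cD}(z\cdot\nu_z)|\partial_\nu u|^2\le C\|f\|_{L^2}\|u\|+\int_\Gamma\big(|\Lambda u|^2-|\nabla_\Gamma u|^2+k^2|u|^2-(3-n)\Re(\bar u\Lambda u)\big).
\]
By Plancherel's theorem and \eqref{eq:symbol}, the last integral is at most $-2k\Im\langle\Lambda u,\bar u\rangle=-2k\Im\int_Uf\bar u$. On $\partial D_j$ we have $z\cdot\nu_z=r_j\vartheta+z_j\cdot\nu_z$. Therefore
\[
 \int_{\partial\cD}\vartheta|\partial_\nu u|^2\le C\|f\|_{L^2}\|u\|+C\sup_j|z_j|\,(\|u\|+\|f\|_{L^2})^2 .
\]
If $\sup_j|z_j|$ is small, \eqref{eq:observe} now yields $\|u\|\le C\|f\|_{L^2}$. Lemma~\ref{lem:apriori} proves (b).

\subsection{Small spheres}
Regard $\mu\in\cH'$ as a distribution on $\R^3$. Its norm in $\cH'$ is equivalent to its norm in $H^{-1}(\R^3)$. We claim that, for $0<\eta\le1$,
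\begin{equation}\label{eq:single}
 \Re\langle(-\Delta-k^2-\ii\eta)^{-1}\mu,\bar\mu\rangle\ge\|\mu\|_{H^{-1}}^2-C_k\|\mu\|_{H^{-2}}^2 ,
\end{equation}
where $C_k$ depends only on $k$. Take the Fourier transform in $y$. For $|\xi|\ge2k$, the symbols of $(-\Delta-k^2-\ii\eta)^{-1}$ and $(1-\Delta)^{-1}$ differ by at most $C_k$ times the symbol of $(1-\Delta)^{-2}$.

For $|\xi|\le2k$, let $G_\kappa(z)$ be the decaying fundamental solution of $-\Delta_z+\kappa^2$, and define $c_\kappa$ as follows:
\[
 G_\kappa=\frac{K_0(\kappa|z|)}{2\pi},\quad c_\kappa=-\frac{\log\kappa}{2\pi}\quad(n=1);\qquad
 G_\kappa=\frac{e^{-\kappa|z|}}{2\kappa},\quad c_\kappa=\frac1{2\kappa}\quad(n=2).
\]
Since $\mu$ is supported in $|z|\le1/2$, we may multiply these kernels by a fixed cutoff $\zeta(z)$ equal to $1$ for $|z|\le2$. Put $\kappa'=(1+|\xi|^2)^{1/2}$ and $h=\zeta\,(G_\kappa-c_\kappa-G_{\kappa'})$. The function $G_\kappa-c_\kappa$ is uniformly bounded in $L^1_{\rm loc}$, and in $C^\infty$ away from $z=0$. Moreover,
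\[
 \Delta_z^2(G_\kappa-G_{\kappa'})=\kappa^4G_\kappa-\kappa'^4G_{\kappa'}-(\kappa^2-\kappa'^2)\delta_0 .
\]
So $h$ and $\Delta_z^2h$ are measures of uniformly bounded mass, and convolution with $h$ maps $H^{-2}$ to $H^2$ uniformly. The constant contributes $c_\kappa|\int\hat\mu(\xi,z)\,dz|^2$, and $\Re c_\kappa\ge-C_k$. This proves \eqref{eq:single}.

Assume $r_{\max}\le\min\{d_{\min}/4,1/k\}$. Let $\zeta_j$ be a cutoff equal to $1$ near $\overline{D_j}$ and supported in $B_{2r_j}(x_j)$, with $|\nabla\zeta_j|\le2/r_j$. The embeddings $H^2\subset L^\infty$ and $H^2\subset W^{1,6}$ give
\[
 \|\zeta_j\phi\|_{H^1}\le Cr_j^{1/2}\|\phi\|_{H^2(B_{d_{\min}/2}(x_j))},
\]
where $C$ depends only on $d_{\min}$. By duality, $\|\mu\|_{H^{-2}}\le Cr_{\max}^{1/2}\|\mu\|_{H^{-1}}$. For small $r_{\max}$, \eqref{eq:single} then shows that the single layer operator $\cH'\to\cH$ is coercive, uniformly in $\eta$. By the jump relation, its inverse is the sum of $\cC^\eta$ and the interior Dirichlet-to-Neumann map. The latter is uniformly bounded, since $kr_{\max}\le1<\pi$. This proves (c).\qed

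\section{Upper bounds}\label{sec:upper}
From now on $k$ is regular. Both geometries are handled by the same three steps.
\begin{enumerate}[label=\arabic*.]
\item Split the form $a$ according to the range of the interaction.
\item Derive a recursion for the norms of a solution on dyadic annuli, and solve it.
\item Express $\cC_{ij}$ as a single long-range interaction between two such solutions.
\end{enumerate}

\subsection{The endpoint estimate}
Fix a smooth radial function $\chi:\R^n\to[0,1]$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put $\chi_p=\chi(2^{-p}\cdot)$, $\beta_0=\chi$, and $\beta_p=\chi_p-\chi_{p-1}$ for $p\ge1$. The origin of $\R^n$ may be placed anywhere. Supports and distances below refer to the variable $y$. Define
\[
 \epsilon_p=(1+p)^{-2}\quad\text{for chains},\qquad \epsilon_p=2^{-p/2}\quad\text{for screens}.
\]
For $l\ge1$, let $a_l$ be the form on $\Gamma$ with convolution kernel $N_l=\beta_lN$. Let $a_0=a-\sum_{l\ge1}a_l$. The series converges in norm by part (a) below. For every $l\ge0$, $a_l(u,v)=0$ when the supports of $u$ and $v$ are more than $2^{l+1}$ apart.

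\begin{lemma}\label{lem:dyadic}
Let $u,v\in H^1(U)$ and $l,p,q\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $|a_l(u,v)|\le C\epsilon_l\|u\|\|v\|$. If $u$ is supported in a ball of radius $2^{q+1}$, then also $|a_l(u,v)|\le C\epsilon_l2^{(q-l)/2}\|u\|\|v\|$.
\item $|a_l(\beta_pu,v)-a_l(u,\beta_pv)|\le C\epsilon_l2^{l-p}\|u\|\|v\|$.
\item If $u$ is supported in a ball of radius $2^{q+1}$, and the supports of $u$ and $v$ are at least $2^{p-2}$ apart, then $|a(u,v)|\le C\epsilon_p2^{(q-p)/2}\|u\|\|v\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $l\ge1$ and $R=2^l$. For a chain, \eqref{eq:Nchain} gives $\|N_l\|_{L^1}\le C\epsilon_l$ and $\|N_l\|_{L^2}\le C\epsilon_lR^{-1/2}$. Both claims follow from Young's inequality and the trace theorem.

For a screen, \eqref{eq:Nscreen} gives $N_l(y)=R^{-2}e^{\ii k|y|}\psi_R(|y|/R)$, where $\psi_R$ is bounded in $C_c^\infty([1/2,2])$. Thus
\[
 \widehat N_l(\xi)=\int_{\R^2}e^{\ii R(k|y|-\xi\cdot y)}\psi_R(|y|)\,dy=2\pi\int e^{\ii Rkt}J_0(R|\xi|t)\psi_R(t)\,t\,dt .
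\]
If $||\xi|-k|\ge k/2$, integrate by parts twice in the first expression. Otherwise insert
\[
 J_0(t)=(2/\pi t)^{1/2}\cos(t-\pi/4)+\cO(t^{-3/2})
\]
in the second, and integrate by parts at most once. In both cases,
\[
 |\widehat N_l(\xi)|\le CR^{-1/2}\big(1+R\,||\xi|-k|\big)^{-1}.
\]
This proves the first claim.

Now let $w\in L^2(\R^2)$ be supported in a ball of radius $2^{q+1}$. The Cauchy--Schwarz inequality and Plancherel's theorem give $\int\sup_{\xi_2}|\hat w|^2\,d\xi_1\le C2^q\|w\|_{L^2}^2$, and likewise with the variables exchanged. A circle is a union of four graphs of slope at most one. Hence $\int_{|\xi|=t}|\hat w|^2\,d\sigma\le C2^q\|w\|_{L^2}^2$ for every $t>0$. It follows that
\[
 \|N_l*w\|_{L^2}^2\le C2^q\|w\|_{L^2}^2\int_0^\infty\frac{dt}{R(1+R|t-k|)^2}\le C2^qR^{-2}\|w\|_{L^2}^2 ,
\]
which is the second claim. In both geometries, the case $l=0$ follows from $\sum_l\epsilon_l<\infty$.

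(b) Take a smooth partition of unity $(\phi_m)$ of $\R^n$ at scale $2^l$. Take cutoffs $\tilde\phi_m$ at the same scale, with bounded overlap, equal to $1$ within distance $2^{l+2}$ of the support of $\phi_m$. The commutator is the sum over $m$ of the commutators for the pairs $(\phi_mu,\tilde\phi_mv)$. In each term we may subtract a constant from $\beta_p$. After this, $\beta_p$ and its gradient are $\cO(2^{l-p})$ on the support of $\tilde\phi_m$. Apply (a) and the Cauchy--Schwarz inequality.

(c) Only $l\ge p-3$ contribute. Sum the second bound in (a).
\end{proof}

For $f\in X'$, define $(\beta_pf)(v)=f(\beta_pv)$ and $\|f\|_B=\sum_p2^{p/2}\|\beta_pf\|_{X'}$.

\begin{proposition}[Endpoint estimate]\label{prop:endpoint}
Let $\|f\|_B<\infty$ and $u=A^{-1}f$. Then
\begin{equation}\label{eq:endpoint}
 \|\beta_pu\|\le C\|\beta_pf\|_{X'}+C\epsilon_p2^{-p/2}\|f\|_B\qquad(p\ge0).
\end{equation}
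In particular, $\sum_p2^{p/2}\|\beta_pu\|\le C\|f\|_B$.
\end{proposition}
\begin{proof}
Put $\alpha_p=\|\beta_pu\|$, $T_p=\sum_q2^{-|p-q|/2}\alpha_q$ and $\tilde u=\sum_{|q-p|\le2}\beta_qu$. Since $\beta_pu=\beta_p\tilde u$, we have for $v\in X$
\[
 a(\beta_pu,v)=f(\beta_pv)+\big[a(\beta_p\tilde u,v)-a(\tilde u,\beta_pv)\big]-\sum_{|q-p|\ge3}a(\beta_qu,\beta_pv).
\]
In the bracket, use Lemma~\ref{lem:dyadic}(b) for $l\le p$ and the second bound of Lemma~\ref{lem:dyadic}(a) for $l>p$. Since
\[
 \sum_{l\le p}\epsilon_l2^{l-p}+\sum_{l>p}\epsilon_l2^{(p-l)/2}\le C\epsilon_p ,
\]
the bracket is at most $C\epsilon_pT_p\|v\|$ in modulus. By Lemma~\ref{lem:dyadic}(c), so is the last sum. As $A$ is invertible,
\begin{equation}\label{eq:recursion}
 \alpha_p\le C\|\beta_pf\|_{X'}+C\epsilon_pT_p .
\end{equation}

Let $\mu_P=\sup_p2^{\min(p,P)/2}T_p$, which is finite. We have $\min(p,P)-|p-q|\le\min(q,P)$ and $\alpha_q\le C\|u\|\le C\|f\|_B$. Using \eqref{eq:recursion} for $q\ge q_0$, we get
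\[
 \mu_P\le\sum_q2^{\min(q,P)/2}\alpha_q\le C2^{q_0/2}\|f\|_B+C\mu_P\sum_{q\ge q_0}\epsilon_q .
\]
Choose $q_0$ so that the last term is at most $\mu_P/2$, and let $P\to\infty$. Then $T_p\le C2^{-p/2}\|f\|_B$, and \eqref{eq:recursion} gives the claim.
\end{proof}

Let $g\in H^{1/2}(\partial D_i)$ have norm one, and place the origin at $y_i$. The functional $a(Eg,\cdot)$ is supported in $\overline{\Sigma_i}$, so
\begin{equation}\label{eq:tail}
 \|\beta_pV[g]\|+\|(1-\chi_p)V[g]\|\le C\epsilon_p2^{-p/2}.
\end{equation}

We now use this estimate at two resonators. Let $h\in H^{1/2}(\partial D_j)$ have norm one, and put $d=|y_i-y_j|$. For $d<16$ the upper bounds follow from the boundedness of $\cC$. For $d\ge16$ we have $0\le d_{ij}-d\le1/d$. Choose $P$ with $2^P\le d/8<2^{P+1}$, and split $u=V[g]$ and $v=V[h]$ as
\[
 u'=\chi_P(\cdot-y_i)u,\quad u''=u-u',\qquad v'=\chi_P(\cdot-y_j)v,\quad v''=v-v'.
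\]
Since $u'',v''\in X$, we have $a(u,v'')=a(u'',v)=0$. By \eqref{eq:Cform} and \eqref{eq:tail},
\begin{equation}\label{eq:twopoint}
 \langle\cC_{ij}g,h\rangle=a(u,v)=a(u',v')-a(u'',v'')=a(u',v')+\cO(\epsilon_P^2/d).
\end{equation}
The supports of $u'$ and $v'$ are at least $d/2$ apart. Hence $a(u',v')$ is given by the kernel $N$.

\subsection{Chains}
By \eqref{eq:tail} and the trace theorem,
\begin{equation}\label{eq:chainL1}
 \int_\R\|\beta_p(y-y_i)u(y,\cdot)\|_{H^{1/2}(\mathbb S^1)}\,dy\le C(1+p)^{-2},
\end{equation}
and likewise for $v$. We can therefore define uniformly bounded functionals
\[
 F_i^\pm(g)=\int_\Gamma V[g]\,e^{\mp\ii k(y-y_i)}\,d\sigma .
\]
Let $y_i<y_j$. For $|t|,|t'|\le d/4$, \eqref{eq:Nchain} gives
\[
 N(d+t-t')=-\frac{2e^{\ii kd}}{d\log^2(2+d)}\Big(e^{\ii k(t-t')}P_0+\cO\Big(\frac{|t|+|t'|}d+\frac1{\log d}\Big)\Big).
\]
Integrate this against $u'(y_i+t')$ and $v'(y_j+t)$. By \eqref{eq:chainL1}, the term $(|t|+|t'|)/d$ contributes at most $C\sum_{p\le P}2^{p-P}(1+p)^{-2}\le CP^{-2}$ to the bracket. Removing the cutoffs $\chi_P$ contributes at most $C\sum_{p>P}(1+p)^{-2}\le C/P$. The mean $P_0$ supplies a factor $1/2\pi$. The remainder in \eqref{eq:twopoint} is $\cO(d^{-1}\log^{-4}d)$. This proves \eqref{eq:chainasym} and the upper bound in \eqref{eq:chain}.

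\subsection{Screens}
Now \eqref{eq:tail} gives $\|\beta_p(\cdot-y_i)u\|_{L^1(\Gamma)}\le C$ for every $p$. Hence $u'$ and $v'$ have norm at most $C\log d$ in $L^1(\Gamma)$. Since $|N(y)|\le Cd^{-2}$ for $|y|\ge d/2$, \eqref{eq:twopoint} gives
\[
 |\langle\cC_{ij}g,h\rangle|\le Cd^{-2}\log^2d .
\]
Taking $v=Eh$ in \eqref{eq:Cform} shows that $\|\cC_{ij}g\|\le C\|u\|_{H^1(\Sigma_j)}$. Thus \eqref{eq:tail} also gives $\mathcal T_i(R)\le C/R$. These are the upper bounds of Theorem~\ref{thm:screen}.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:local}]
Let $2^P\le R/4<2^{P+1}$. For $g,h$ of norm one, let $u=V[g]$ belong to the first configuration and $v=\widetilde V[h]$ to the second. Split them as above. Both $u'$ and $v'$ are supported where the configurations agree, so $a(u',v')=\tilde a(u',v')$. By \eqref{eq:Cform},
\[
 \langle(\cC_{ij}-\widetilde\cC_{ij})g,h\rangle=a(u'',v')-\tilde a(u',v'').
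\]
Write $v'=\sum_{q\le P}\beta_q(\cdot-y_j)v$. The support of $u''$ is at least $2^{P-1}$ away from $y_j$. For $q\le P-3$, Lemma~\ref{lem:dyadic}(c) and \eqref{eq:tail} bound the $q$-th term of $a(u'',v')$ by $C\epsilon_q\epsilon_P^22^{-P}$. The other three terms are $\cO(\epsilon_P^22^{-P})$ by \eqref{eq:tail}. The same argument applies to $\tilde a(u',v'')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rough}]
Take $U=\{\phi(y)<z<H+1\}$ and $\Gamma=\{z=H+1\}$, with the Dirichlet condition on the graph. By \cite[Theorem 4.1]{CM05}, the operator $A$ is invertible for every $k>0$ if the Dirichlet boundary lies in a slab and the domain above it is stable under upward translations. This is the case here. Lemma~\ref{lem:dyadic} and Proposition~\ref{prop:endpoint} use nothing else about that boundary.

Let $\|f\|_{L^2}=1$. Let $f'$ have $L^2$ norm one and be supported within distance $1$ of a point $y_1$, where $d=|y_1|\ge16$. Split $u=A^{-1}f$ and $v=A^{-1}f'$ as above. Now $a(u,v)$, $a(u'',v)$ and $a(u,v'')$ all equal $\int f'u$. Hence
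\[
 \int f'u=a(u'',v'')-a(u',v')=\cO(d^{-2}\log^2d).
\]
This bounds the $L^2$ norm of $u$ near $y_1$. The extension of $|u|$ by zero is a subsolution of $\Delta+k^2$ there, so local boundedness of subsolutions gives the pointwise estimate.
\end{proof}

\section{Lower bounds}\label{sec:lower}
The lower bounds rest on one fact: every resonator couples to the waves that graze the structure, with a strength bounded from below. We will use that, by integration by parts,
\begin{equation}\label{eq:weak}
 |a(u,\phi)|\le C|u|_0\|\phi\|_{H^2(U)}\qquad\text{if }\phi=0\text{ for }|z|\le3/4 .
\end{equation}

\begin{lemma}[Coupling]\label{lem:coupling}
Let $\psi\in L^2_{\rm loc}(\Gamma)$ be nonzero, with $\|\psi\|_{L^2(\Gamma\cap\{|y|<R\})}=\cO(R^{1/2})$ for $R\ge1$. Then the functional
\[
 F_i(g)=\int_\Gamma V[g]\,\psi(y-y_i,z)\,d\sigma,\qquad g\in H^{1/2}(\partial D_i),
\]
satisfies $\|F_i\|\ge c$, where $c$ also depends on $\psi$.
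\end{lemma}
\begin{proof}
Place the origin at $y_i$. Put $\ell_P(v)=\int_\Gamma\chi_P\psi v\,d\sigma$ and $w=A^{-1}\ell_P$. Uniformly in $P$, we have $|\ell_P(v)|\le C\sum_q2^{q/2}\|\beta_qv\|$. For $f\in X'$, symmetry and Proposition~\ref{prop:endpoint} give
\[
 |f(\beta_pw)|=|\ell_P(A^{-1}\beta_pf)|\le C\|\beta_pf\|_B\le C2^{p/2}\|f\|_{X'} .
\]
Hence $\|\beta_pw\|\le C2^{p/2}$. Next, $w$ solves the Helmholtz equation in $U$, and $Eg$ vanishes on $\Gamma$. Therefore
\[
 \ell_P(V[g])=a(w,V[g]-Eg)=-a(w,Eg)=\langle\partial_\nu w,g\rangle .
\]
By \eqref{eq:tail}, the left side tends to $F_i(g)$ as $P\to\infty$, uniformly for $g$ of norm one. So $\|\partial_\nu w\|_{H^{-1/2}(\partial D_i)}\to\|F_i\|$.

Fix a smooth compactly supported $\phi$ which vanishes for $|z|\le3/4$ and has $\int_\Gamma\psi\phi=1$. For large $P$,
\[
 1=a(w,\phi)=a(\chi_Qw,\phi)+\sum_{p>Q}a(\beta_pw,\phi).
\]
For large $Q$, Lemma~\ref{lem:dyadic}(c) bounds the sum by $C\sum_{p>Q}\epsilon_p$. Fix $Q$ so that this is at most $1/2$. By \eqref{eq:weak} and Lemma~\ref{lem:ucp} with $T=2^{Q+1}$,
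\[
 \tfrac12\le C|\chi_Qw|_0\le C\tau+C_\tau\|\partial_\nu w\|_{H^{-1/2}(\partial D_i)} .
\]
Choose $\tau$ small and let $P\to\infty$.
\end{proof}

\subsection{Chains}
Lemma~\ref{lem:coupling} with $\psi=e^{\mp\ii ky}$ gives $\|F_i^\pm\|\ge c$. So \eqref{eq:chainasym} yields the lower bound in \eqref{eq:chain} once $d_{ij}$ exceeds a constant $d_0$.

For $d_{ij}\le d_0$, let $u$ be the potential with data $1$ on $\partial D_i$. We have $\|u\|\le C$ and
\[
 \|u\|_{L^2(\partial D_i)}^2\le C\|u\|_{L^2(\Sigma_i)}\|u\|_{H^1(\Sigma_i)},
\]
so $\|u\|_{L^2(\Sigma_i)}\ge c$. Lemma~\ref{lem:ucp} at $D_j$, with $T=d_0+1$ and small $\tau$, gives $\|\cC_{ij}1\|\ge c$. This completes the proof of Theorem~\ref{thm:chain}.\qed

\subsection{Screens}
Place the origin at $y_i$. Let $u=V[g]$, where $g\in H^{1/2}(\partial D_i)$ has norm one. Let $F_i$ be the functional of Lemma~\ref{lem:coupling} for $\psi=J_0(k|y|)$. Take $R\ge2(L+5)$, and choose $P$ with $2^{P-1}<R+L+1\le2^P$.

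The sets $U_j(L+1)$ with $|y_j|\ge R$ cover $U\cap\{|y|\ge2^P\}$. The corresponding sets $U_j(L+5)$ lie in $\{|y|\ge R/2\}$. Summing Lemma~\ref{lem:ucp} over these $j$ and using \eqref{eq:tail}, we get
\begin{equation}\label{eq:farsmall}
 |(1-\chi_P)u|_0\le C\tau/R+C_\tau\mathcal T_i(R).
\end{equation}

We test the equation with an incoming cylindrical wave,
\[
 \phi(y,z)=\zeta(z)\beta_{P+4}(y)e^{-\ii k|y|},
\]
where $\zeta$ is smooth, $\zeta(\pm1)=1$ and $\zeta=0$ on $[-3/4,3/4]$. Then $\phi\in X$ and $\|\phi\|_{H^2}\le CR$. For $Q<P$,
\[
 0=a(u,\phi)=a(\chi_Qu,\phi)+\sum_{Q<q\le P}a(\beta_qu,\phi)+a((1-\chi_P)u,\phi).
\]
By Lemma~\ref{lem:dyadic}(c) and \eqref{eq:tail}, the $q$-th term of the sum is $\cO(2^{-q/2})$. The last term is controlled by \eqref{eq:weak} and \eqref{eq:farsmall}.

For the first term, \eqref{eq:Nscreen} gives, when $|y'|\ge1$ and $|y|\le|y'|/2$,
\begin{equation}\label{eq:farfield}
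 N(y'-y)=\frac{\ii k}{2\pi}\frac{e^{\ii k|y'|}}{|y'|^2}\,e^{-\ii ky\cdot y'/|y'|}+\cO\Big(\frac{1+|y|^2}{|y'|^3}\Big).
\end{equation}
Also $\int_0^\infty\beta_{P+4}(t)\,dt/t=\log2$. Hence $N*\phi=\ii k\log2\,J_0(k|y|)+\cO(4^Q/R)$ on the support of $\chi_Q$ in $\Gamma$. By \eqref{eq:tail},
\[
 a(\chi_Qu,\phi)=\ii k\log2\;F_i(g)+\cO(2^{-Q/2})+\cO_Q(1/R).
\]
Collecting these bounds and taking the supremum over $g$, we find
\[
 c\le\|F_i\|\le C2^{-Q/2}+C_Q/R+C\tau+C_\tau R\,\mathcal T_i(R).
\]
Choose $Q$ large and $\tau$ small. Then $R\,\mathcal T_i(R)\ge c$ for all $R$ beyond a constant. Smaller $R\ge1$ are covered because $\mathcal T_i$ is nonincreasing. This completes the proof of Theorem~\ref{thm:screen}.\qed

\subsection{Optimality of the logarithm}
We prove Theorem~\ref{thm:sharp}. Resonators are indexed by $j\in\Z^2$. The symbols $U,X,a,A$ refer to the periodic screen with radius $r$, and $0<k<\pi$. All screens below have $z_j=0$. By Theorem~\ref{thm:regular}(b), the previous estimates hold for them with uniform constants. We first find the far field of the periodic screen. We then build a zone plate which amplifies it by one logarithm, and finally let two such plates face each other.

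\subsubsection{The periodic screen}
Let $X_\#$ be the space of $\Z^2$-periodic, locally $H^1$ functions on $U$ that vanish on $\partial\cD$. The Floquet transform \cite{Kuc} decomposes $A$ into the operators $A_\xi:X_\#\to X_\#'$ with forms
\[
 a_\xi(u,v)=\int_{\rm cell}\big((\nabla+\ii\xi)u\cdot(\nabla-\ii\xi)v-k^2uv\big)+\sum_\pm\sum_{G\in2\pi\Z^2}\kappa(\xi+G)\,\hat u^\pm_G\hat v^\pm_{-G}.
\]
Here $\hat u_G^\pm$ are the Fourier coefficients on $z=\pm1$. Since $A$ is invertible and $A_\xi$ is norm continuous, every $A_\xi$ is invertible. The transpose of $A_\xi$ is $A_{-\xi}$. Put $\ell^\pm(v)=\hat v_0^\pm$. For a unit vector $\theta\in\R^2$, define the grazing wave
\[
 \Psi_\theta=e^{\ii k\theta\cdot y}A_{k\theta}^{-1}(\ell^++\ell^-).
\]
It solves the Helmholtz equation in $U$ and depends continuously on $\theta$.

Since $k<\pi$, all numbers $\kappa(k\theta+G)$ are real, and $\kappa(k\theta)=0$. Hence $\Psi_{-\theta}=\overline{\Psi_\theta}$. By the symmetry of the screen, also $\Psi_{-\theta}(y,z)=\Psi_\theta(-y,z)$. For every $u\in X_\#$ we have $a_{k\theta}(u,1)=-\ii k\int_{\rm cell}\theta\cdot\nabla_yu=0$. Green's formula therefore gives
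\begin{equation}\label{eq:moment}
 \int_{\partial D_0}e^{-\ii k\theta\cdot y}\,\partial_\nu\Psi_\theta\,d\sigma=\ell^+(1)+\ell^-(1)=2 .
\end{equation}

\begin{lemma}\label{lem:periodic}
Let $f,f'\in X'$ be supported in $\{|y|\le R\}$, where $R\ge1$, and let $f$ be even in $z$. For $j\in\Z^2\setminus\{0\}$ and $\theta=j/|j|$,
\[
 f'\big((A^{-1}f)(\cdot+j)\big)=-\frac{\ii k}{4\pi}\frac{e^{\ii k|j|}}{|j|^2}\,f(\Psi_{-\theta})f'(\Psi_\theta)+\cO\big(R^7|j|^{-3}\|f\|_{X'}\|f'\|_{X'}\big).
\]
\end{lemma}
\begin{proof}
Let $f,f'$ have norm one, and put $f_\xi(v)=f(e^{-\ii\xi\cdot y}v)$ for $v\in X_\#$. Derivatives of $f_\xi$ of order $q$ in $\xi$ have norm $\cO(R^{q+1})$. By Floquet inversion, the left side equals
\[
 (2\pi)^{-2}\int_{[-\pi,\pi]^2}e^{\ii\xi\cdot j}m(\xi)\,d\xi,\qquad m(\xi)=f'_{-\xi}(A_\xi^{-1}f_\xi).
\]
The function $m$ is periodic. On the torus it is smooth away from the circle $|\xi|=k$.

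Near that circle, $A_\xi=B_\xi+\kappa(\xi)\Pi$. Here $\Pi=\sum_\pm\ell^\pm\otimes\ell^\pm$, and $B_\xi$ is analytic and invertible. Split the Neumann series of $(B_\xi+\kappa\Pi)^{-1}$ into even and odd powers of $\kappa$. Since $\kappa^2=|\xi|^2-k^2$, we obtain
\[
 m=m_0+\kappa m_1\quad\text{on }[-\pi,\pi]^2 ,
\]
where $m_0$ is smooth and periodic and $m_1\in C_c^\infty((-\pi,\pi)^2)$. Their derivatives of order at most five are $\cO(R^7)$. Because $f$ is even, $\ell^\pm(A_{k\theta}^{-1}f_{k\theta})=\frac12f(\Psi_{-\theta})$. Thus
\[
 m_1(k\theta)=-f'_{-k\theta}\big(A_{k\theta}^{-1}\Pi A_{k\theta}^{-1}f_{k\theta}\big)=-\tfrac12f(\Psi_{-\theta})f'(\Psi_\theta).
\]

The term $m_0$ contributes $\cO(R^7|j|^{-5})$. The term $\kappa m_1$ contributes $(\Lambda\check m_1)(j)$, where the inverse Fourier transform $\check m_1$ and its derivatives are $\cO(R^7(1+|y|)^{-5})$. Split $\check m_1$ with the cutoff $\chi(4y/|j|)$. The outer part has $H^3$ norm $\cO(R^7|j|^{-4})$, and $\Lambda:H^3(\R^2)\to L^\infty$ is bounded. For the inner part use \eqref{eq:farfield}. The result is
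\[
 (\Lambda\check m_1)(j)=\frac{\ii k}{2\pi}\frac{e^{\ii k|j|}}{|j|^2}\,m_1(k\theta)+\cO(R^7|j|^{-3}).\qedhere
\]
\end{proof}

Evenness was used only to compute $m_1(k\theta)$. For arbitrary $f,f'$ and $R=1$, the left side is therefore $\cO(|j|^{-2}\|f\|_{X'}\|f'\|_{X'})$. With $f=a(Eg,\cdot)$ and $f'=a(Eh,\cdot)$, this proves the first assertion of Theorem~\ref{thm:sharp}.

Put $\be=(1,0)$. Fix a function $g$ on $\partial D_0$, even in $z$, such that
\begin{equation}\label{eq:goodg}
 \int_{\partial D_0}g\,\partial_\nu\Psi_{-\be}\,d\sigma\ne0 .
\end{equation}
By \eqref{eq:moment}, $g=e^{\ii k\be\cdot y}$ is always admissible. The choice $g=1$ is admissible outside a discrete set of $k$. Indeed, the form $a_{-k\be}$ at wavenumber $k$ has boundary symbol $(|G|^2-2k\be\cdot G)^{1/2}$, so it is real analytic in $k\in(-\pi,\pi)$. It is invertible for $0<k<\pi$, and at $k=0$ by Poincar\'e's inequality. Hence $\int_{\partial D_0}\partial_\nu\Psi_{-\be}$ is real analytic on $[0,\pi)$. It equals $2$ at $k=0$, by the proof of \eqref{eq:moment}.

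\subsubsection{One zone plate}
Let the radii be $r+t_j$, with $|t_j|\le s$. Fix a smooth function $\zeta$ equal to $1$ near $r$ and vanishing beyond $r+d_{\min}/4$. For small $s$, the map
\[
 x\mapsto x+\sum_jt_j\,\zeta(|x-x_j|)\frac{x-x_j}{|x-x_j|}
\]
is a diffeomorphism from $U$ onto the perturbed domain. It pulls the perturbed form back to $a+b_t$, where $b_t=\sum_jb_{j,t_j}$. Each $b_{j,t_j}=t_j\dot b_j+\cO(t_j^2)$ is a form on $H^1(\Sigma_j)$. If $u,v$ solve the Helmholtz equation in $\Sigma_j$ and vanish on $\partial D_j$, Hadamard's formula gives
\begin{equation}\label{eq:hadamard}
 \dot b_j(u,v)=\int_{\partial D_j}\partial_\nu u\,\partial_\nu v\,d\sigma .
\end{equation}

Assume $t_0=0$, and let $u_t$ be the pull-back of the potential with data $g$ on $\partial D_0$. Then
\begin{equation}\label{eq:ft}
 u_t=Eg-A^{-1}f_t,\qquad f_t=a(Eg,\cdot)+b_t(u_t,\cdot).
\end{equation}
The functional $f_t$ is even in $z$, and $\|f_t\|_{X'}\le C$.

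\begin{lemma}\label{lem:plate}
Let $s>0$ be sufficiently small. For all sufficiently large $R$, there are $t_j\in\{-s,0,s\}$, vanishing unless $0<|j|\le R$, such that $|f_t(\Psi_{-\be})|\ge cs\log R$.
\end{lemma}
\begin{proof}
For $j\ne0$ put $\gamma_j=\dot b_j(u_0,\Psi_{-\be})$. Lemma~\ref{lem:periodic}, applied to $f_0$ and $\dot b_0(\cdot,\Psi_{-\be})$, gives
\[
 \gamma_j=\frac{\ii k}{4\pi}\frac{e^{\ii k(|j|-\be\cdot j)}}{|j|^2}\,f_0(\Psi_{-\theta})\,\dot b_0(\Psi_\theta,\Psi_{-\be})+\cO(|j|^{-3}),\qquad\theta=j/|j|.
\]
At $\theta=\be$ the last two factors are nonzero. The first is $-\int g\,\partial_\nu\Psi_{-\be}$, which is nonzero by \eqref{eq:goodg}. The second is $\int|\partial_\nu\Psi_\be|^2$ by \eqref{eq:hadamard}, which is positive by \eqref{eq:moment}. By continuity, $|\gamma_j|\ge c|j|^{-2}$ for all large $j$ in a sector around $\be$. So $\sum_{0<|j|\le R}|\gamma_j|\ge c\log R$ for large $R$. Choose $t_j=\pm s$ according to the signs of the numbers $\Re\gamma_j$, or of the numbers $\Im\gamma_j$, whichever have the larger absolute sum. Then
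\[
 \Big|\sum_jt_j\gamma_j\Big|\ge cs\log R .
\]

It remains to control multiple scattering inside the plate. By \eqref{eq:tail}, $\|\beta_pu_t\|\le C2^{-p}$ uniformly in $t$. Hence $\|\beta_p\,b_t(u_t,\cdot)\|_{X'}\le Cs2^{-p}$. Since $u_t-u_0=-A^{-1}b_t(u_t,\cdot)$, Proposition~\ref{prop:endpoint} gives $\|\beta_p(u_t-u_0)\|\le Cs2^{-p}$. By the Cauchy--Schwarz inequality on each dyadic annulus,
\[
 \sum_{|j|\le R}\|u_t\|_{H^1(\Sigma_j)}\le C\log R,\qquad \sum_{|j|\le R}\|u_t-u_0\|_{H^1(\Sigma_j)}\le Cs\log R .
\]
The norm of $\Psi_{-\be}$ in $H^1(\Sigma_j)$ does not depend on $j$. Therefore
\[
 f_t(\Psi_{-\be})=f_0(\Psi_{-\be})+\sum_jt_j\gamma_j+\cO(s^2\log R).
\]
Take first $s$ small and then $R$ large.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:sharp}}
Fix a small $s$. For all large integers $m$, put
\[
 R_m=2^m,\qquad d_m=R_m^7,\qquad i_m=4d_m\be,\qquad j_m=5d_m\be .
\]
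Around $i_m$, place the plate of Lemma~\ref{lem:plate} with $R=R_m$. Around $j_m$, place its image under $y\mapsto-y$. Leave all other radii equal to $r$. The plates are disjoint, so this defines one sequence $t$.

Fix $m$ and drop it from the notation. Write $t=t^1+t^2+t^3$, where $t^1$ is the plate around $i$ and $t^2$ is the plate around $j$. Then $t^2+t^3$ vanishes within distance $d/2$ of $i$, and $t^1+t^3$ vanishes within distance $d/2$ of $j$. Translate $g$ to $\partial D_i$, and let $h$ be the translate of $g(-y,z)$ to $\partial D_j$.

Let $u,v$ be the pulled-back potentials of $g,h$ for the sequence $t$. Let $u^1$ be that of $g$ for $t^1$ alone, and $v^2$ that of $h$ for $t^2$ alone. As in \eqref{eq:ft}, write $u^1=Eg-A^{-1}f^1$ and $v^2=Eh-A^{-1}f^2$.

On $X$ we have $(a+b_t)(u^1,\cdot)=b_{t^2+t^3}(u^1,\cdot)$. By \eqref{eq:tail}, this functional has norm $\cO(1/d)$. Hence $\|u^1-u\|\le C/d$, and likewise $\|v^2-v\|\le C/d$. As in \eqref{eq:twopoint},
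\[
 \langle\cC_{ij}g,h\rangle=(a+b_t)(u^1,v^2)-(a+b_t)(u^1-u,v^2-v)=(a+b_t)(u^1,v^2)+\cO(d^{-2}).
\]
By \eqref{eq:tail} again, $b_{t^3}(u^1,v^2)=\cO(d^{-2})$. Since $u^1-Eg\in X$, the equation for $v^2$ gives $(a+b_{t^2})(u^1,v^2)=a(Eg,v^2)$. Finally, $v^2=-A^{-1}f^2$ near the support of $f^1$. Thus
\[
 \langle\cC_{ij}g,h\rangle=a(Eg,v^2)+b_{t^1}(u^1,v^2)+\cO(d^{-2})=-f^2(A^{-1}f^1)+\cO(d^{-2}).
\]

Apply Lemma~\ref{lem:periodic} with $\theta=\be$, after translating both functionals to the origin. They are then images of each other under $y\mapsto-y$. So their values on $\Psi_{-\be}$ and $\Psi_\be$, respectively, agree. The remainder is $\cO(R^7d^{-3})=\cO(d^{-2})$. Lemma~\ref{lem:plate} now gives
\[
 |\langle\cC_{ij}g,h\rangle|\ge\frac{cs^2\log^2d-C}{d^2}.
\]
Letting $m\to\infty$ proves the assertion on $\|\cC_{ij}\|$. When $g=1$ is admissible in \eqref{eq:goodg}, we also have $h=1$, which proves the last assertion.\qed

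\section{Conclusion}\label{sec:conclusion}
At a regular wavenumber $k>0$, chains keep the static rate $d^{-1}\log^{-2}d$. Screens do not. Their mean-square rate is $d^{-2}$, and their worst-case rate is $d^{-2}\log^2d$. Each logarithm comes from one of the two resonators, around which every dyadic scale can send the same amplitude towards the other. Despite this slow decay, a change of the screen at distance $R$ affects nearby entries only to order $R^{-2}$.

Two questions are left open. The first is whether a configuration of spheres outside the cases of Theorem~\ref{thm:regular} can have a wavenumber that is not regular. The second is the typical size of the largest entries for a screen with independent random radii. The zone plates above require coherent phases, so we expect the full factor $\log^2d$ to be absent there.

\end{document}
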